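\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Rr}{{\mathbb R}}
\newcommand{\Zz}{{\mathbb Z}}
\newcommand{\nvec}{{\bf n}}
\newcommand{\evec}{{\bf e}}
\newcommand{\svec}{{\bf s}}
\newcommand{\Pbar}{{\bar P}}
\newcommand{\Fbar}{{\bar F}}
\newcommand{\Fhat}{{\hat F}}
\newcommand{\Qt}{{\tilde Q}}
\newcommand{\czero}{C^0}
\newcommand{\Mcal}{{\cal M}}
\newcommand{\Ocal}{{\cal O}}
\newcommand{\Xcal}{{\cal X}}
\newcommand{\Ycal}{{\cal Y}}
\newcommand{\Zcal}{{\cal Z}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sq}{Sq}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defn}{Definition}[section]

\begin{document}

\title{Classification of tangent unit-vector and director fields in arbitrary polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}
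\maketitle

\begin{abstract}
Robbins and Zyskin classified up to homotopy the unit-vector fields on a convex three-dimensional polyhedron which are tangent to its faces and continuous except at its vertices. We solve this problem for every compact polyhedron, of any dimension and topology, and determine the homotopy type of the whole space of fields. The space splits as a product with one factor for each face. Its components are labelled by an orientation of each edge and a relative first homology class of each higher-dimensional face, and these labels are independent. Periodic and normal boundary conditions are included; they can give rise to additional invariants of Hopf type, which we determine. We also classify tangent director fields, orientable or not, on every polyhedron in $\Rr^d$ and on every periodic polyhedron in three dimensions. For nonorientable fields in $\Rr^d$ the faces contribute independently if $d\le4$, but need not do so if $d=5$.
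\end{abstract}

\section{Introduction}

By a {\it polyhedron} $\Pbar$ we mean a finite union of convex polytopes in $\Rr^d$ or, to allow for periodic boundary conditions, the image of such a union in $\Rr^d/\Lambda$. Here $\Lambda$ is a discrete group of translations, with $\Lambda=0$ in the nonperiodic case. Nothing further is assumed, and $\Pbar$ need not be a manifold. Near any of its points $x$, the polyhedron coincides with $x+K_x$ for a unique cone $K_x$. Let
\begin{equation}
T_x=\{v\in\Rr^d \mid K_x+\Rr v=K_x\}.
\end{equation}
For a solid in $\Rr^3$, this is the whole space at an interior point, the tangent plane on a face, the tangent line on an edge, and zero at a vertex. In general we call $x$ a {\it vertex} if $T_x=0$, denote the set of vertices by $V$, and put $P=\Pbar\setminus V$. A continuous map $\nvec:P\to S^{d-1}$ is {\it tangent} if $\nvec(x)\in T_x$ for all $x$. Such maps form a space $\czero(P)$, with the compact-open topology, whose path components are the homotopy classes we wish to describe.

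For convex $\Pbar\subset\Rr^3$, Robbins and Zyskin \cite{rz} showed that these classes are labelled by edge orientations, kink numbers and wrapping numbers, subject to sum rules. They proposed four extensions: to higher dimensions, to nonconvex polyhedra, to periodic boundary conditions and to normal boundary conditions.

We carry out all four. After some preliminaries (Section~\ref{sec:trunc}), we attach to each open face $F$ of dimension at least two, the interior included, a {\it wrapping class} in $H_1(F\cup V_F,V_F)$, where $V_F$ is the set of vertices of $F$ (Section~\ref{sec:inv}). In Section~\ref{sec:type} we prove that $\czero(P)$ is homotopy equivalent to a product over the faces. For a convex polytope the result is
\begin{equation}\label{eq:convex}
\czero(P)\simeq\prod_{k=1}^d\left(\Omega^{k-1}S^{k-1}\right)^{m_k},
\qquad m_k=\sum_{\dim F=k}(|V_F|-1),
\end{equation}
where $\Omega^j$ denotes the $j$-fold loop space. The classification follows in Section~\ref{sec:class}. For every polyhedron in $\Rr^d$, edge orientations and wrapping classes are complete and independent invariants. In the periodic case there is one more invariant for each face of dimension at least three which has no vertex. Director fields are treated in Sections~\ref{sec:dir} and~\ref{sec:low}, and normal boundary conditions in Section~\ref{sec:normal}.

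The reason for the splitting is simple. On the boundary of a face, a tangent field is confined to finitely many proper subspaces, so there is a direction in the face which all boundary values avoid. The boundary values of all fields can therefore be contracted simultaneously.

The problem comes from nematic liquid crystals in polyhedral cells, where the invariants of \cite{rz} yield lower bounds for the elastic energy \cite{mrz}. A nematic is described by a director field, with values in projective space. If $P$ is not simply connected, such a field need not lift to the sphere, and the contraction just described is unavailable. We show that director fields are nevertheless classified by the solutions of a finite system of linear equations over $\Zz$, modulo explicit moves. In $\Rr^d$ with $d\le4$ this reduces to one twisted homology group for each face, and an example shows that the reduction fails for $d=5$.

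The closest earlier work after \cite{rz} is that of Zyskin \cite{z}. He used obstruction theory to treat director fields on contractible polyhedra in $\Rr^3$, with faces regarded as cells, and on a periodic array of rectangular posts between two plates, with tangent or normal conditions on the upper plate. In the absence of boundary conditions, Machon and Alexander \cite{ma} classified nematic textures in three-dimensional domains by twisted cohomology, building on Olum \cite{olum}. We use the classical theorems of Pontryagin \cite{pont} and Steenrod \cite{steenrod} on maps to spheres, and adapt Whitehead's method of realising chain maps cell by cell \cite{wh}. Coefficients are in $\Zz$ unless otherwise indicated, and $I=[0,1]$.

\section{The truncated polyhedron}\label{sec:trunc}

If $u\in K_x$ is small, then $K_{x+u}$ is the cone of $K_x$ at $u$. As $K_x$ is invariant under dilations and under translations by $T_x$, we have
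\begin{equation}\label{eq:local}
T_{x+u}\supset T_x+\Rr u,\qquad K_{x+u+v}=K_{x+u}\quad\text{for small }v\in T_x.
\end{equation}
Hence the set on which $\dim T_x=k$ coincides, near each of its points $x$, with $x+T_x$. We call its components the {\it $k$-faces}; the $1$-faces are the {\it edges}. A $k$-face $F$ is a connected parallelisable $k$-manifold, on which $T_x$ has a constant value $T_F$. The set $\Pbar_k=\{x\mid\dim T_x\le k\}$ is closed, $\Fbar\setminus F\subset\Pbar_{k-1}$, and $T_x\subset T_F$ for $x\in\Fbar$.

If $\Pbar$ is the closure of its interior, then $T_x$ is the intersection of the spaces $T_F$ over the $(d-1)$-faces with $x\in\Fbar$, so our boundary conditions are the usual ones. Indeed, if $v\neq0$ lies in this intersection, almost every line parallel to $v$ misses the boundary of $K_x$. Such a line is either contained in $K_x$ or disjoint from it, and it follows that $v\in T_x$.

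Let $V_F=V\cap\Fbar$, and call $F$ {\it vertex-free} if $V_F$ is empty. There are no vertex-free faces when $\Lambda=0$. For by (\ref{eq:local}), $x\in\Fbar$ implies $x+v\in\Fbar$ for small $v\in T_x$, so every extreme point of the convex hull of $\Fbar$ is a vertex.

Triangulate $\Pbar$ by finitely many affine simplices. The cone $K_x$ is constant on each open simplex, so faces are unions of open simplices and $V$ consists of $0$-simplices. We say that a simplex {\it lies in} $F$ if its interior does. After a barycentric subdivision, no simplex contains two points of $V$. Let $N$ be the union of the open stars of the points of $V$. The {\it truncated polyhedron} is the subcomplex $Q=\Pbar\setminus N$. We write
\[
Q_k=Q\cap\Pbar_k,\qquad \Fhat=Q\cap\Fbar,\qquad \Fhat'=\Fhat\setminus F.
\]
Then $Q_0$ is empty, and $Q_k$ is obtained from $Q_{k-1}$ by attaching $\Fhat$ along $\Fhat'$ for each $k$-face $F$. Let $\czero(Q_k)$ be the space of continuous unit-vector fields on $Q_k$ with $\nvec(x)\in T_x$, where $T_x$ is still defined by $\Pbar$. The following extends \cite[Proposition 2.1]{rz}.

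\begin{prop}\label{prop:trunc}
Restriction $\czero(P)\to\czero(Q)$ is a homotopy equivalence. The same holds for tangent director fields.
\end{prop}

\begin{proof}
Pushing points radially away from $V$ gives a deformation retraction $r_t$ of $P$ onto $Q$. It keeps every closed simplex within itself, so $T_{r_t(x)}\subset T_x$. Thus $\nvec\circ r_t$ is tangent whenever $\nvec$ is, and composition with $r_1$ is a homotopy inverse to restriction.
\end{proof}

We need two facts about truncated faces. Fix an orientation of each face.

\begin{lem}\label{lem:dual}
For a $k$-face $F$ with $k\ge1$, and local coefficients $A$ on $P$,
\[
H^{k-i}(\Fhat,\Fhat';A)\cong H_i(F,F\cap N;A).
\]
For constant coefficients, this group is also $H_i(F\cup V_F,V_F;A)$.
\end{lem}

\begin{proof}
The dual cells in $\Fbar$ of the simplices lying in $F$ form a deformation retract of $F$. Those dual to simplices lying in $F\cap N$ form a subcomplex, which is a deformation retract of $F\cap N$. The remaining cells are dual to the simplices of $\Fhat$ not in $\Fhat'$. As in the usual proof of Poincar\'e duality, the relative cellular chain complex is therefore $C^{k-*}(\Fhat,\Fhat';A)$. The last statement follows by excision, because $(F\cap N)\cup V_F$ contracts radially onto $V_F$.
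\end{proof}

By a {\it side} of a $k$-simplex we mean one of the $(k-1)$-simplices in its boundary.

\begin{lem}\label{lem:order}
Let $F$ be a $k$-face, $k\ge1$, which is not vertex-free. The $k$-simplices of $Q$ lying in $F$ can be listed as $\sigma_1,\dots,\sigma_m$ so that each $\sigma_i$ has a side $\rho_i$ which lies in $F$ and is not a side of any $\sigma_j$ with $j<i$. In particular, $\Fhat$ collapses, relative to $\Fhat'$, onto a subcomplex of dimension less than $k$.
\end{lem}

\begin{proof}
Form a graph whose nodes are all the $k$-simplices lying in $F$, two being joined if they share a side lying in $F$. As $F$ is a connected manifold, the graph is connected, and each such side belongs to exactly two nodes. Some nodes meet $V$, and the others are the $k$-simplices of $Q$ in $F$. List the latter in order of nonincreasing distance from the former, and let $\rho_i$ be a side which $\sigma_i$ shares with a nearer node. For the collapse, remove the pairs $(\sigma_i,\rho_i)$ in reverse order.
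\end{proof}

\section{Invariants}\label{sec:inv}

Choose an orthonormal basis $\evec_1,\dots,\evec_d$. Let $\Rr^k$ be the span of its first $k$ members, $S^{k-1}$ the unit sphere of $\Rr^k$, and $p_k$ the orthogonal projection onto $\Rr^k$. As there are finitely many faces, for a generic basis
\begin{equation}\label{eq:generic}
p_k:T_F\to\Rr^k\ \text{ is an isomorphism for every $k$ and every $k$-face $F$.}
\end{equation}
We fix such a basis. (For convex polytopes these are known as admissible frames; see \cite{lmp}.) Put $q_k(v)=p_kv/|p_kv|$. For a $k$-face $F$, the map $q_k$ is a homeomorphism from the unit sphere of $T_F$ to $S^{k-1}$. Let $\svec_F$ be the point it sends to $\evec_k$.

If $x\in Q_{k-1}$ and $v\in T_x$ is nonzero, then $p_{k-1}v\ne0$ by (\ref{eq:generic}), so $q_k(v)$ is defined and differs from $\evec_k$. A tangent field $\nvec$ therefore gives maps of pairs
\begin{equation}\label{eq:nk}
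\nvec_k=q_k\circ\nvec:(Q_k,Q_{k-1})\to(S^{k-1},S^{k-1}\setminus\{\evec_k\}),\qquad 1\le k\le d.
\end{equation}

\begin{defn}
The edge orientation of $\nvec$ on an edge $E$ is the sign $\epsilon^E$ for which $\nvec=\epsilon^E\svec_E$ on $E$. For a face $F$ of dimension $k\ge2$, the wrapping class
\[
w^F(\nvec)\in H^{k-1}(\Fhat,\Fhat')\cong H_1(F\cup V_F,V_F)
\]
is the pull-back by $\nvec_k$ of the generator of $H^{k-1}(S^{k-1},S^{k-1}\setminus\{\evec_k\})$.
\end{defn}

Both are unchanged by homotopies of tangent fields. If $\nvec$ is smooth on $F$, with $\svec_F$ a regular value, then $w^F$ is the class of the oriented curve in $F$ on which $\nvec=\svec_F$. When $V_F$ is nonempty, there is an exact sequence
\begin{equation}\label{eq:sum}
0\to H_1(F\cup V_F)\to H_1(F\cup V_F,V_F)\to\Zz^{V_F}\xrightarrow{\ \text{sum}\ }\Zz\to0.
\end{equation}
Thus $w^F$ determines an integer at each vertex of $F$, the net number of strands of the curve which end there, and these integers add up to zero.

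For a convex polyhedron in $\Rr^3$, we recover the invariants and sum rules of \cite{rz}, up to sign conventions. If $F$ is the interior, the integers count preimages of $\svec_F$ on surfaces cutting off the vertices, and so are the wrapping numbers. If $F$ is a polygon, they count the passages of $\nvec$ through $\svec_F$ along arcs cutting off its corners. They then differ from the kink numbers by amounts which depend only on the edge orientations. In general, the group $H_1(F\cup V_F)$ carries further information, which these integers do not detect.

\section{Homotopy type}\label{sec:type}

We use the following theorem of Brown and Heath \cite{bh}. Consider a map from a diagram of spaces $X\to Z\leftarrow Y$ to a diagram $X'\to Z'\leftarrow Y'$, in which $Y\to Z$ and $Y'\to Z'$ are Hurewicz fibrations. If its three components are homotopy equivalences, then so is the induced map $X\times_ZY\to X'\times_{Z'}Y'$. We refer to this as {\it cogluing}. Recall also that restriction of maps from a finite complex to a subcomplex is a Hurewicz fibration.

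For a $k$-face $F$ with $k\geq1$, let $\Mcal_F$ be the space of maps $\Fhat\to S^{k-1}$ which equal $-\evec_k$ on $\Fhat'$.

\begin{thm}\label{thm:type}
For every polyhedron, the maps (\ref{eq:nk}) induce a homotopy equivalence
\[
\czero(P)\simeq\prod_{\dim F\ge1}\Mcal_F.
\]
For a $d$-dimensional convex polytope, (\ref{eq:convex}) holds.
\end{thm}

\begin{proof}
Let $\Ycal_k$ be the space of all maps of pairs as in (\ref{eq:nk}), and $\Zcal_k$ the space of maps $Q_{k-1}\to S^{k-1}\setminus\{\evec_k\}$. Restriction $\Ycal_k\to\Zcal_k$ is a fibration, and $\Zcal_k$ is contractible.

The map $\nvec\mapsto(\nvec|_{Q_{k-1}},\nvec_k)$ is a homeomorphism
\begin{equation}\label{eq:pullback}
\czero(Q_k)\cong\czero(Q_{k-1})\times_{\Zcal_k}\Ycal_k.
\end{equation}
To invert it, take $\nvec\in\czero(Q_{k-1})$ and $u\in\Ycal_k$ with $u=q_k\circ\nvec$ on $Q_{k-1}$. On each truncated $k$-face $\Fhat$, compose $u$ with the inverse of $q_k$ on the unit sphere of $T_F$. The result agrees with $\nvec$ on $\Fhat'$, because $\nvec$ takes values in $T_F$ there.

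Now apply cogluing to the map of diagrams which collapses $\Zcal_k$ to a point. It shows that $\czero(Q_k)\to\czero(Q_{k-1})\times\Ycal_k$ is a homotopy equivalence. By induction and Proposition~\ref{prop:trunc}, so is
\[
\czero(P)\to\Ycal_1\times\dots\times\Ycal_d,\qquad\nvec\mapsto(\nvec_1,\dots,\nvec_d).
\]
For the same reason, the inclusion in $\Ycal_k$ of the fibre over the constant map $-\evec_k$ is a homotopy equivalence. This fibre is the product of the $\Mcal_F$ over the $k$-faces.

Suppose that $\Pbar$ is convex. For an edge, $\Mcal_F=S^0$. For a $k$-face with $k\ge2$, the complex $\Fhat$ is a deformation retract of the convex set $\Fbar\setminus V_F$, and $\Fhat'$ is a deformation retract of a $(k-1)$-sphere with $|V_F|$ punctures. Hence $\Fhat/\Fhat'$ is equivalent to the suspension of $\Fhat'$, and so to a wedge of $|V_F|-1$ spheres of dimension $k-1$. This gives (\ref{eq:convex}).
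\end{proof}

For instance, if $\Pbar$ is a convex solid in $\Rr^3$ with $v$ vertices, every component of $\czero(P)$ is equivalent to $(\Omega^2S^3)^{v-1}$ and has fundamental group $\Zz^{v-1}$. The Hopf invariant, which plays no part in the classification of \cite{rz}, thus reappears for loops of fields.

\section{Classification}\label{sec:class}

\begin{thm}\label{thm:class}
Let $\Pbar$ be any polyhedron.
\begin{enumerate}
\item[(i)] Every choice of signs $\epsilon^E$ and classes $w^F\in H_1(F\cup V_F,V_F)$ is realised by a tangent unit-vector field.
\item[(ii)] If no face of dimension at least three is vertex-free, and in particular if $\Lambda=0$, then fields with the same edge orientations and wrapping classes are homotopic.
\item[(iii)] In general, the homotopy classes with given edge orientations and wrapping classes correspond bijectively to $\prod_F\Gamma_F$. The product is over the vertex-free faces of dimension at least three, and
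\[
\Gamma_F=\begin{cases}\Zz/2\mu_F\Zz,&\dim F=3,\\ \Zz/2,&\dim F\ge4,\end{cases}
\]
where $\mu_F\Zz$ is the group of intersection numbers of $w^F\in H_1(F)$ with $H_2(F)$.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem~\ref{thm:type}, we may consider each $k$-face $F$ separately. The components of $\Mcal_F$ are the pointed homotopy classes of maps from $X=\Fhat/\Fhat'$ to $S^{k-1}$, a base point being added if $\Fhat'$ is empty. For $k=1$ there are two classes, distinguished by the edge orientation. For $k=2$ the classes correspond to $H^1(\Fhat,\Fhat')$, by means of $w^F$.

Let $k\ge3$. For any finite complex $X$ of dimension at most $k$, every $w\in H^{k-1}(X)$ is the pull-back of the generator by some map $X\to S^{k-1}$. The homotopy classes of such maps correspond to
\begin{equation}\label{eq:ps}
\begin{aligned}
&H^3(X)\big/\bigl(2w\cup H^1(X)\bigr)&&\text{if }k=3,\\
&H^k(X;\Zz/2)\big/\Sq^2H^{k-2}(X;\Zz)&&\text{if }k\ge4,
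\end{aligned}
\end{equation}
by the theorems of Pontryagin \cite{pont} and Steenrod \cite{steenrod} respectively. This proves (i). By Lemma~\ref{lem:dual}, $H^k(X;A)=H_0(F,F\cap N;A)$, which vanishes unless $F$ is vertex-free. This proves (ii).

If $F$ is vertex-free, then $X$ is its one-point compactification and $H^k(X;A)=A$. For $k=3$, duality identifies $H^1(X)$ with $H_2(F)$ and the cup product with the intersection pairing, which gives $\Gamma_F$. For $k\ge4$ we must show that $\Sq^2$ vanishes in (\ref{eq:ps}). Since $F$ is parallelisable, it embeds in $\Rr^m$ with trivial normal bundle when $m$ is large. Collapsing the complement of a tubular neighbourhood gives a map from $S^m$ to the $(m-k)$-fold suspension of $X$ which is an isomorphism on $H^m(\,\cdot\,;\Zz/2)$. The claim follows because $\Sq^2$ commutes with suspension and vanishes on $S^m$.
\end{proof}

We give three examples with $d=3$, using (\ref{eq:sum}). A polyhedral handlebody of genus $g$ has, in its interior, $g$ integer invariants besides the wrapping numbers. A polygonal face with $h$ holes has $h$ integer invariants besides the kink numbers; this occurs already for a small cube standing in the middle of a face of a larger one. Finally, remove from a three-torus the interior of a small convex polyhedron, which is the periodic geometry suggested in \cite{rz}. The invariants are then those of the convex polyhedron, together with an arbitrary element of $H_1(\Rr^3/\Zz^3)=\Zz^3$.

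\section{Director fields}\label{sec:dir}

A tangent director field is a continuous map $\ell:P\to\Rr P^{d-1}$ with $\ell(x)\subset T_x$. Its first invariant is the obstruction to orienting it, a class $\lambda\in H^1(P;\Zz/2)=H^1(Q;\Zz/2)$. Fix $\lambda$, and let $\Qt\to Q$ be the corresponding double cover, with deck involution $\tau$ and with $\Qt_k$ the preimage of $Q_k$. A map $\nvec$ on $\Qt$ is {\it odd} if $\nvec\circ\tau=-\nvec$. Let $\Pi_\lambda$ be the set of homotopy classes of odd tangent unit-vector fields on $\Qt$.

A director field of class $\lambda$ lifts to an odd field, uniquely up to a sign over each component of $Q$, and homotopies lift as well. So the homotopy classes of director fields of class $\lambda$ are the orbits in $\Pi_\lambda$ of these changes of sign. On a component which contains an edge, the sign is removed by prescribing the orientation of one lifted edge. It remains to determine $\Pi_\lambda$.

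We first replace all the spaces $T_F$ of a given dimension by a single one. Call $u:\Qt\to S^{d-1}$ {\it filtered} if it is odd and $u(\Qt_k)\subset S^{k-1}$ for every $k$.

\begin{prop}\label{prop:straight}
The space of odd tangent fields on $\Qt$ is homotopy equivalent to the space of filtered maps. The resulting bijection of homotopy classes commutes with restriction to $\Qt_k$ and with changes of sign.
\end{prop}

\begin{proof}
For $0<t\le1$, put $T_x(t)=\operatorname{diag}(1,t,\dots,t^{d-1})\,T_x$, and put $T_x(0)=\Rr^k$ if $\dim T_x=k$. By (\ref{eq:generic}), for a $k$-face $F$ the space $T_F$ is the graph over $\Rr^k$ of a matrix $(A_{ij})_{i>k\ge j}$. Then $T_F(t)$ is the graph of $(t^{i-j}A_{ij})$, for all $t\in I$. Thus $q_k$ maps the unit sphere of $T_F(t)$ homeomorphically onto $S^{k-1}$, with inverse depending continuously on $t$. Moreover $T_x(t)\subset T_F(t)$ for $x\in\Fbar$.

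Let $J$ be $I$, $\{0\}$ or $\{1\}$, and let $\Xcal_k(J)$ be the space of odd maps $H:\Qt_k\times J\to S^{d-1}$ with $H(x,t)\in T_x(t)$. Write $\Ocal(\,\cdot\,)$ for the space of odd maps to $S^{k-1}$. Exactly as in (\ref{eq:pullback}),
\[
\Xcal_k(J)\cong\Xcal_{k-1}(J)\times_{\Ocal(\Qt_{k-1}\times J)}\Ocal(\Qt_k\times J).
\]
The restriction map on the right is a fibration, since the retraction giving the homotopy extension property of $(Q_k,Q_{k-1})$ lifts to the double cover. On the spaces $\Ocal$, restriction from $I$ to either endpoint is a homotopy equivalence. By cogluing and induction on $k$, so are both maps
\[
\Xcal_k(\{1\})\leftarrow\Xcal_k(I)\to\Xcal_k(\{0\}).
\]
They commute with restrictions and changes of sign, and $k=d$ gives the result.
\end{proof}

From now on we identify $\Pi_\lambda$ with the set of classes of filtered maps. Give $S^{d-1}$ the cell structure with two cells in each dimension $j$, namely the hemisphere $c_j$ of $S^j$ containing $\evec_{j+1}$ and its antipodal image $\tau c_j$. With suitable orientations,
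\begin{equation}\label{eq:bdry}
\partial c_j=c_{j-1}+(-1)^j\tau c_{j-1}.
\end{equation}

Every filtered map can be deformed through filtered maps to a cellular one. To see this, for $k=1,2,\dots$ apply cellular approximation to the induced map $Q_k\to\Rr P^{k-1}$, relative to $Q_{k-1}$. Extend the homotopy successively to homotopies of the maps $Q_l\to\Rr P^{l-1}$ with $l>k$, and lift it. The same argument applies to $I\times Q$, relative to its ends.

The chain map $\phi=u_\#$ of a cellular filtered map has the form
\begin{equation}\label{eq:phi}
\phi(\sigma)=a_j(\sigma)\,c_j+a_j(\tau\sigma)\,\tau c_j,\qquad j=\dim\sigma,
\end{equation}
where $a_j(\sigma)$ is the algebraic number of times that $u(\sigma)$ covers $\evec_{j+1}$. This leads to the following definition.

\begin{defn}
A wrapping system is a sequence of integer cochains $a_j\in C^j(\Qt,\Qt_j)$, $0\le j\le d$, such that $a_0$ takes values in $\{0,1\}$ on $\Qt_1$ and
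\begin{equation}\label{eq:rules}
a_0+\tau a_0=1,\qquad\delta a_{j-1}=a_j+(-1)^j\tau a_j\quad(1\le j\le d).
\end{equation}
Two systems $a$ and $a'$ are equivalent if there are cochains $b_j\in C^{j-1}(\Qt,\Qt_j)$, with $b_0=0$, such that
\begin{equation}\label{eq:moves}
a_j'-a_j=\delta b_j+b_{j+1}-(-1)^j\tau b_{j+1}\quad(0\le j<d).
\end{equation}
\end{defn}

Note that $a_d$ and $b_d$ vanish, since $\Qt_d=\Qt$. By (\ref{eq:bdry}), the rules (\ref{eq:rules}) say that (\ref{eq:phi}) is an equivariant chain map preserving the augmentation. The vanishing of $a_j$ on $\Qt_j$ says that it takes chains of $\Qt_k$ to chains of $S^{k-1}$. Likewise, (\ref{eq:moves}) says that
\begin{equation}\label{eq:h}
h(\sigma)=b_{j+1}(\sigma)\,c_{j+1}+b_{j+1}(\tau\sigma)\,\tau c_{j+1}
\end{equation}
is an equivariant chain homotopy, again taking chains of $\Qt_k$ to chains of $S^{k-1}$. A cellular filtered homotopy induces such a chain homotopy. Hence every element of $\Pi_\lambda$ has a well-defined equivalence class of wrapping systems.

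\begin{lem}\label{lem:cell}
Let $\sigma$ be a closed $j$-cell of a regular cell complex, $j\ge1$, and let $u:\partial\sigma\to S^{k-1}$ be cellular. Let $\gamma$ be a cellular $j$-chain of $S^{k-1}$ with $\partial\gamma=u_\#(\partial\sigma)$. If $j\le k$ or $k\le2$, then $u$ extends to a cellular map $\sigma\to S^{k-1}$ with $u_\#(\sigma)=\gamma$.
\end{lem}

\begin{proof}
Suppose that $j<k$. As $u(\partial\sigma)\subset S^{j-1}$, we can extend $u$ to a map into the closed hemisphere $c_j$. Then $\gamma-u_\#(\sigma)$ is a multiple of the fundamental cycle of $S^j$. We remove this difference by inserting a map of the appropriate degree on a small ball in $\sigma$.

If $j\ge k$, then $\gamma=0$ and any extension into $S^{k-1}$ will do. For $j=k$ one exists because $u_\#(\partial\sigma)=0$, so that $u$ has degree zero (for $k=1$, equal values at the endpoints). For $j>k$ and $k\le2$, one exists because $\pi_{j-1}(S^{k-1})=0$.
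\end{proof}

\begin{thm}\label{thm:dir}
For every polyhedron and every $\lambda$, each equivalence class of wrapping systems is realised by an element of $\Pi_\lambda$. If no face of dimension at least three is vertex-free, and in particular if $\Lambda=0$, this element is unique.
\end{thm}

\begin{proof}
In both constructions below, we define a map on one of the two lifts of a cell and use oddness for the other.

Let $a$ be a wrapping system. From each pair of $0$-simplices $x,\tau x$ outside $\Qt_1$ select one, say $x$, and put $b_1(x)=-a_0(x)$, $b_1(\tau x)=0$. After the move (\ref{eq:moves}) with all other $b_j$ zero, $a_0$ takes values in $\{0,1\}$ everywhere. Put $u(x)=\evec_1$ where $a_0(x)=1$, and $u(x)=-\evec_1$ where $a_0(x)=0$. Now extend $u$ over the simplices in order of increasing dimension. A $j$-simplex lying in a $k$-face has $j\le k$, and its boundary is in $Q_k$. So Lemma~\ref{lem:cell} provides an extension into $S^{k-1}$ which realises (\ref{eq:phi}).

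For uniqueness, let $u$ and $u'$ be cellular filtered maps with equivalent systems. Together with (\ref{eq:h}), their chain maps define a chain map $\Phi$ on $I\times\Qt$, which takes chains of $I\times\Qt_k$ to chains of $S^{k-1}$. We construct a cellular filtered homotopy $H$ from $u$ to $u'$ with $H_\#=\Phi$. Suppose that this has been done over $Q_{k-1}$, and let $F$ be a $k$-face.

If $k\le2$, apply Lemma~\ref{lem:cell} to the cells $I\times\sigma$, for the simplices $\sigma$ of $Q$ lying in $F$, in order of increasing dimension. If $k\ge3$, do the same for all these simplices except the $\sigma_i$ and $\rho_i$ of Lemma~\ref{lem:order}. This is possible because the cells $I\times\sigma$ concerned have dimension at most $k$. Then take $i=1,\dots,m$ in turn. At the $i$th step, $H$ is defined on the boundary of the ball $I\times\sigma_i$, except for the interior of $I\times\rho_i$. The ball retracts onto this set, and we extend $H$ by composing with the retraction. The two new cells have dimensions $k$ and $k+1$, and are mapped into $S^{k-1}$. Hence $H$ remains cellular, and both $H_\#$ and $\Phi$ vanish on them. This completes the induction.
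\end{proof}

The last step is a combinatorial counterpart of the argument in \cite{rz} which expels a bubble through a cleaved face. Theorem~\ref{thm:dir} reduces the classification to linear algebra over $\Zz$: for each choice of edge orientations, one solves the finite system (\ref{eq:rules}) modulo (\ref{eq:moves}).

\section{Director fields in low dimensions}\label{sec:low}

We first ask how far the classification can be read off face by face. Let $\Zz(k)$ denote the local coefficients in which $\tau$ acts on $\Zz$ by $(-1)^k$. By Lemma~\ref{lem:dual},
\[
G_k:=H^{k-1}(Q_k,Q_{k-1};\Zz(k))\cong\bigoplus_{\dim F=k}H_1(F,F\cap N;\Zz(k)).
\]
The fundamental cycle $z_k=c_{k-1}+(-1)^k\tau c_{k-1}$ of $S^{k-1}$ satisfies $\tau z_k=(-1)^kz_k$. A cocycle $\xi$ representing an element of $G_k$, $k\geq2$, can thus be used to modify a filtered map on $\Qt_k$, by inserting a map of degree $\xi(\rho)$ on each $(k-1)$-simplex $\rho$. This adds $\xi\,z_k$ to its chain map. Let $\Pi^k$ be the set of classes of filtered maps on $\Qt_k$.

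\begin{thm}\label{thm:faces}
Let $\Lambda=0$, and let $\lambda$ be arbitrary. Then $\Pi^1$ consists of all choices of edge orientations. For $k\ge2$, restriction $\Pi^k\to\Pi^{k-1}$ is onto, and $G_k$ acts transitively on each of its fibres. All stabilisers are equal to a single subgroup $B_k$, and $2B_k=0$. If $k\le4$, then $B_k=0$.
\end{thm}

\begin{proof}
The first statement holds because edges are intervals. A filtered map on $\Qt_{k-1}$ extends to $\Qt_k$ by the collapse in Lemma~\ref{lem:order}, since $S^{k-1}$ is $(k-2)$-connected.

Let $W^k$ be the augmented cellular chain complex of $S^{k-1}$. Let $L^k$ be the complex of equivariant homomorphisms $C_*(\Qt_k)\to W^k$ which take $C_*(\Qt_j)$ into $W^j$ for every $j\le k$. Its differential, on homomorphisms of degree $i$, is $Df=\partial f-(-1)^if\partial$. Restriction gives an exact sequence
\[
0\to R^k\to L^k\to L^{k-1}\to0,\qquad R^k=\Hom_\tau\bigl(C_*(\Qt_k,\Qt_{k-1}),W^k\bigr).
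\]
The inclusion $\Zz z_k\to W^k$ is an isomorphism on homology, and $C_*(\Qt_k,\Qt_{k-1})$ is a bounded complex of free $\Zz[\tau]$-modules. Therefore
\begin{equation}\label{eq:HR}
H_i(R^k)=H^{k-1-i}(Q_k,Q_{k-1};\Zz(k)).
\end{equation}

The proof of Theorem~\ref{thm:dir} applies equally to $Q_k$. Two wrapping systems on $Q_k$ differ by a $0$-cycle of $L^k$, and are equivalent exactly when it is a boundary. By the long exact sequence, $G_k=H_0(R^k)$ acts transitively on the fibres, and the stabiliser $B_k$ is the image of the connecting map
\[
\Delta:H_1(L^{k-1})\to H_0(R^k),\qquad\Delta[h]=[D\bar h].
\]
Here and below, a bar denotes extension by zero on the remaining simplices.

The inclusion $W^{k-1}\to W^k$ factors through the augmented complex of a closed hemisphere, so it has a null-homotopy $s$. Then $\theta=s+\tau s\tau$ is equivariant, and $\partial\theta+\theta\partial=2$. Consequently
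\begin{equation}\label{eq:two}
2f=D(\theta f)\quad\text{whenever $Df=0$ and $f$ takes values in $W^{k-1}$.}
\end{equation}
Taking $f=D\bar h$, we obtain $2B_k=0$.

For a $2$-face $F$, the complex $\Fhat$ is connected, and $\Fhat'$ is nonempty because a bounded planar domain has infinitely many boundary points. So $H^0(Q_2,Q_1)=0$. By (\ref{eq:HR}), $H_1(R^1)=H_1(R^2)=0$, whence $H_1(L^1)=H_1(L^2)=0$. Thus $B_2=B_3=0$.

For $k=4$, we first observe that $H^2(Q_3,Q_2)$ is torsion-free. Let $F$ be a $3$-face, with affine hull $A$. By the retraction of Proposition~\ref{prop:trunc} and excision,
\[
H_1(\Fhat,\Fhat')\cong H_1\bigl(A\setminus V,\,A\setminus(F\cup V)\bigr).
\]
As $A\setminus V$ is simply connected, this group embeds in $H_0(A\setminus(F\cup V))$ and is free. The observation follows by universal coefficients.

Since $H_1(L^2)=0$, any class in $H_1(L^3)$ is represented by a cycle $h\in R^3$. Regard $h$ as a cycle of $R'=\Hom_\tau(C_*(\Qt_3,\Qt_2),W^4)$. Its class there is annihilated by $2$, by (\ref{eq:two}). But $H_1(R')=H^2(Q_3,Q_2)$, as in (\ref{eq:HR}), so $h=Dg$ for some $g\in R'$. Then $\bar h-D\bar g$ belongs to $R^4$ and has differential $D\bar h$. Hence $\Delta[h]=0$, and $B_4=0$.
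\end{proof}

Thus every $\lambda$ occurs when $\Lambda=0$. Suppose in addition that $d\le4$ and that $P$ is connected, with $e$ edges. Once an origin has been chosen in each fibre, the classes of director fields are labelled, without relations, by $\lambda$, by $e-1$ signs, and by an element of $H_1(F,F\cap N;\Zz(\dim F))$ for each face $F$ of dimension at least two. The restriction on the dimension cannot be relaxed.

\begin{prop}
Let $A\subset\Rr^2$ be a square annulus and $\Pbar=A\times A\times I\subset\Rr^5$. Let $\lambda$ be pulled back from the nonzero class of the first factor. Then $B_5\ne0$.
\end{prop}

\begin{proof}
Let $F$ be the interior of $\Pbar$. Let $\Sigma$ be the product of the two core circles, a torus in the $4$-face at height $0$. Choose a cocycle $\xi\in C^2(Q_4,Q_3)$ dual to $\Sigma$ under Lemma~\ref{lem:dual}. Then $h=\xi z_4$ is a $1$-cycle of $L^4$. On the double cover write $\xi=\eta+\tau\eta$, with $\eta\in C^2(\Qt_4,\Qt_3)$, and put $g(\sigma)=\eta(\sigma)c_4+\eta(\tau\sigma)\tau c_4$. By (\ref{eq:bdry}),
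\[
h-Dg=(\delta\eta)\,z_5.
\]
The cocycle $\delta\eta$ represents $\beta[\xi]$, where $\beta$ is the Bockstein of the sequence $0\to\Zz(5)\to\Zz[\tau]\to\Zz\to0$. Hence $\Delta[h]$ is, up to sign, the image of $\beta[\xi]$ under the coboundary map $H^3(Q_4,Q_3;\Zz(5))\to G_5$. Dually, it is the class $\beta[\Sigma]\in H_1(\Sigma;\Zz(5))$, pushed from the boundary into $F$.

The double cover of $\Sigma$ is connected, so its second homology maps onto $2H_2(\Sigma)$. Therefore $\beta[\Sigma]\ne0$. The pushed-in torus is a deformation retract of $F$. Finally, $H_1(F;\Zz(5))$ injects into $H_1(F,F\cap N;\Zz(5))$, because the components of $F\cap N$ are contractible. So $\Delta[h]\neq0$.
\end{proof}

We now remove the hypothesis on vertex-free faces from Theorem~\ref{thm:dir} when $d=3$. Let $\tr$ denote the transfer from $\Qt$ to $Q$, which adds the values of a cochain on the two lifts of a simplex. Put
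\[
Y=\{y\in H^1(\Qt,\Qt_2)\mid\tr y\text{ maps to zero in }H^1(Q,Q_1)\}.
\]
By Lemma~\ref{lem:dual}, $H^3(Q,Q_2)$ is free, with one generator for each vertex-free $3$-face.

\begin{thm}\label{thm:hopf}
Let $d=3$, with $\Lambda$ arbitrary. Let $a$ be a wrapping system, and $\alpha=[a_2]\in H^2(\Qt,\Qt_2)$. The elements of $\Pi_\lambda$ whose system is equivalent to $a$ correspond bijectively to
\[
H^3(Q,Q_2)\big/\{\tr(\alpha\cup y)\mid y\in Y\}.
\]
\end{thm}

\begin{proof}
The class $\alpha$ is unchanged by (\ref{eq:moves}), so we may assume that $a$ is the system of a cellular filtered map $u$. Let $K$ be the $2$-skeleton of $\Qt$; it contains $\Qt_2$. Lemma~\ref{lem:cell} applies to every cell $I\times\sigma$ with $\sigma$ in $K$. Hence each of the classes in question contains a map which agrees with $u$ on $K$.

The antipodal map acts trivially on $\pi_3(S^2)=\Zz$. So these maps are classified, relative to $K$, by arbitrary difference cochains in $C^3(Q,Q_2)$, with constant coefficients. For a cellular filtered homotopy $U$ from $u|_K$ to itself, let $o(U)\in C^3(Q,Q_2)$ be the obstruction to extending $U$ to a homotopy from $u$ to itself. Two of our maps are homotopic exactly when their cochains differ by some $o(U)$. By altering $U$ on the cells $I\times\rho$, with $\rho$ a $2$-simplex outside $Q_2$, we can change $o(U)$ by any relative coboundary. It remains to find the classes $[o(U)]$.

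The chain homotopy of $U$ is a solution of (\ref{eq:moves}) with $a'=a$, that is,
\[
b_1=\tau b_1,\qquad b_2+\tau b_2=-\delta b_1,\qquad\delta b_2=0.
\]
By Lemma~\ref{lem:cell}, every solution comes from some $U$. The classes $y=[b_2]$ which occur are therefore precisely the elements of $Y$.

On identifying the ends of $I$, the maps $u$ and $U$ define a map from the $3$-skeleton of $S^1\times\Qt$ to $S^2\subset{\mathbb C}P^2$. As $\pi_3({\mathbb C}P^2)=0$, it extends to a map
\[
f:(S^1\times\Qt,\ S^1\times\Qt_2)\to({\mathbb C}P^2,S^2_-),
\]
where $S^2_-$ is the closed hemisphere $\tau c_2$. Let $\iota\in H^2({\mathbb C}P^2,S^2_-)$ be dual to $c_2$, and let $\omega$ generate $H^1(S^1)$. Then $f^*\iota=1\times\alpha+\omega\times y$. The $4$-cell of ${\mathbb C}P^2$ is attached by the Hopf map and is dual to $\pm\iota^2$. So the obstruction class on $S^1\times\Qt$ is
\[
\pm f^*\iota^2=\pm2\,\omega\times(\alpha\cup y),
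\]
with signs fixed by orientation conventions. Thus $[o(U)]$ pulls back to $\pm2\alpha\cup y$ on $\Qt$. Applying the transfer gives $2[o(U)]=\pm2\tr(\alpha\cup y)$, and we may cancel the factor $2$ because $H^3(Q,Q_2)$ is free.
\end{proof}

\section{Normal boundary conditions}\label{sec:normal}

Let $\Pbar$ be the closure of its interior, with $d\ge2$, and declare each $(d-1)$-face to be either tangent or normal. The allowed values at $x$ then lie in the intersection $A_x$ of the corresponding spaces $T_F$ or $T_F^\perp$, taken over the $(d-1)$-faces with $x\in\Fbar$. Fields are required to be continuous away from the set where $A_x=0$.

The space $A_x$ is constant on each open simplex, and can only decrease on its boundary. By (\ref{eq:local}), the closure of a face is a union of faces. On the closure of a normal face $\dim A_x\le1$, and elsewhere $A_x=T_x$. So for $k\ge2$, the set where $\dim A_x=k$ is a union of $k$-faces.

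We now replace $T_x$ by $A_x$ in the definitions of $V$ and $\Pbar_k$. The components of $\Pbar_1\setminus V$, on each of which $A_x$ is a constant line, take the place of the edges. After barycentric subdivision $V$ is a full subcomplex. We take $N$ to be its open star, and $r_t$ to move points along the segments joining $V$ to $Q$. Wrapping classes are regarded as elements of $H_1(F,F\cap N)$.

With these conventions, the first statement of Theorem~\ref{thm:type}, and Theorems~\ref{thm:class}, \ref{thm:dir} and~\ref{thm:hopf}, hold with the same proofs. Indeed, those proofs use Lemma~\ref{lem:order} and the first isomorphism of Lemma~\ref{lem:dual} only for $k\ge2$, where both remain valid. The new edges may have dimension greater than one, but Lemma~\ref{lem:cell} places no restriction on $j$ when $k=1$.

For example, take a convex polytope of dimension $d\ge3$ with $f$ facets, all normal. Then $V$ is the union of the faces of dimension at most $d-2$, which is connected. So $H_1(F,F\cap N)=0$ for the interior $F$, and there are exactly $2^f$ classes of unit-vector fields. By contrast, for a convex right prism in $\Rr^3$ with normal ends and tangent sides, $V$ is empty. The classes are then labelled by one sign and an integer Hopf invariant.

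\section{Concluding remarks}

For unit-vector fields the classification is complete for all the polyhedra and boundary conditions considered here. For director fields one case remains: $d\ge4$, with $\lambda\ne0$ and a vertex-free face of dimension at least three. It can arise only with periodic or partly normal boundary conditions. Theorem~\ref{thm:dir} still decides which classes $\lambda$ and which wrapping systems occur there, but we have not computed the secondary invariants which would extend Theorem~\ref{thm:hopf}.

It would also be of interest to extend the energy bounds of \cite{mrz} to nonconvex cells, where the curves representing the wrapping classes may have closed components which are not null-homologous.

\end{document}
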